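\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Mat}{\operatorname{Mat}}

\title{The failure of L\"uck approximation for Dirac operators\\ and for the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a closed manifold with fundamental group $\G$, and let $X_i$ be a tower of Galois coverings, of finite degrees $d_i$, converging to the universal covering. We prove that the von Neumann invariants entering the $L^2$ Atiyah--Patodi--Singer formula are in general not the limits of the ordinary invariants of the $X_i$. For every real $h>0$ we construct a Dirac operator $D$ which is invertible on every finite covering, has an $L^2$ kernel of $\G$--dimension $h$, and satisfies
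$$\liminf_i \eta(D_i)/d_i=\eta_\G(D)-h,\qquad \limsup_i \eta(D_i)/d_i=\eta_\G(D)+h .$$
We also construct closed Riemannian manifolds whose Laplacian on functions has an $L^2$ eigenvalue on the universal covering which occurs on no finite covering. The group $\G$ can be torsion free and nilpotent, or $SL_3(\Z)$, and the tower can be prescribed.
\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented Riemannian manifold of odd dimension, with fundamental group $\G$ and universal covering $\wt X$. Let $D$ be the Dirac operator of a Hermitian Clifford module with a unitary Clifford connection. The trace of Atiyah \cite{At} attaches two real numbers to the lifted operator $\wt D$: the dimension $\dim_\G\Ker\wt D$ of its $L^2$ kernel, and the eta invariant $\eta_\G(D)$ \cite{CG,Ra}. They are the boundary terms in the von Neumann versions of the index formula of Atiyah, Patodi and Singer \cite{APS}. These versions are due to Ramachandran \cite{Ra} for the boundary value problem, to Vaillant \cite{Va} for coverings with cylindrical ends, and to Antonini \cite{An} for measured foliations with cylindrical ends.

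Such numbers are usually thought of as ordinary invariants per unit volume, and there is a standard way to test this idea. A \emph{tower} is a decreasing sequence of normal subgroups $\G_i\subset\G$, of finite indices $d_i$, with trivial intersection. Let $D_i$ be the lift of $D$ to $X_i=\G_i\backslash\wt X$. The inverse limit of the $X_i$ is a measured foliated space with leaves $\wt X$, and its measured invariants are the two numbers above. One asks whether
\begin{equation}\label{question}
\lim_i\frac{\dim\Ker D_i}{d_i}=\dim\nolimits_\G\Ker\wt D,\qquad \lim_i\frac{\eta(D_i)}{d_i}=\eta_\G(D).
\end{equation}

For the de Rham operator the first formula is the approximation theorem of L\"uck \cite{Lu}. On locally symmetric spaces it goes back to the limit multiplicities of DeGeorge and Wallach \cite{DW}. Jaikin-Zapirain \cite{JZ} proved it for every matrix over $\C\G$, hence for every eigenvalue of every invariant difference operator. For the signature operator, the second formula was treated by Cheeger and Gromov \cite{CG} and by L\"uck and Schick \cite{LS}. Vaillant \cite[\S4]{Va} raised the question for general Dirac operators and obtained convergence under further hypotheses. Delocalized versions are studied in \cite{WXY}.

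For a general elliptic operator one knows that the spectral measures converge weakly, see Donnelly \cite{Do}. This gives \eqref{question} when $\wt D$ has no $L^2$ kernel. To our knowledge the remaining case has been open, even for nilpotent groups. We show that both formulas fail, and by the largest amount that weak convergence allows.

Our results hold for the \emph{admissible} groups of Definition \ref{admissible}. These include the group of upper unitriangular $4\times4$ integer matrices, the groups $SL_\nu(\Z)$ with $\nu\ge3$, and the groups $\Z^2\rtimes\Z$ with hyperbolic monodromy.

\begin{thm}\label{main}
Let $\G$ be admissible, let $(\G_i)$ be a tower and let $h>0$ be real. There are a closed oriented odd dimensional Riemannian manifold $X$ with $\pi_1X=\G$, and a Dirac operator $D$ on $X$ defined by a unitary Clifford connection, such that:
\begin{enumerate}
\item the lift of $D$ to every finite covering of $X$ is invertible, while $\dim_\G\Ker\wt D=h$;
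\item $\liminf_i\eta(D_i)/d_i=\eta_\G(D)-h$ and $\limsup_i\eta(D_i)/d_i=\eta_\G(D)+h$.
\end{enumerate}
In place of the second property one can arrange that $\eta(D_i)/d_i$ converges to $\eta_\G(D)+h$ along every tower.
\end{thm}

In particular, every positive real number is the dimension of the $L^2$ kernel of a Dirac operator over one fixed torsion free nilpotent group. All $L^2$ Betti numbers over such a group are integers \cite{Li}.

For closed manifolds, Atiyah's theorem says that the normalized indices of the finite coverings equal the $\G$--index. In the presence of a boundary they need not even converge.

\begin{cor}\label{index}
With $\G$, $(\G_i)$ and $h$ as above, there is a Dirac operator $\mathcal D$ on a compact even dimensional manifold with boundary and with fundamental group $\G$, of product type near the boundary, whose Atiyah--Patodi--Singer indices satisfy
$$\liminf_i\frac{\ind\mathcal D^+_i}{d_i}=\ind_\G\mathcal D^+,\qquad \limsup_i\frac{\ind\mathcal D^+_i}{d_i}=\ind_\G\mathcal D^++h .$$
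The numbers $\ind\mathcal D_i^+$ are also the $L^2$ indices on the finite coverings with cylinders attached.
\end{cor}

The same phenomenon occurs in plain Riemannian geometry. Write $N_i(\lambda)$ for the number of eigenvalues $<\lambda$ of the Laplacian on functions of the $i$--th covering, and $N_\G(\lambda)$ for the $\G$--dimension of the corresponding spectral subspace on the universal covering.

\begin{thm}\label{laplace}
With $\G$, $(\G_i)$ and $h$ as above, there are a closed Riemannian manifold $Y$ with $\pi_1Y=\G$ and a number $\lambda>0$ such that, for the Laplacian on functions:
\begin{enumerate}
\item $\lambda$ is not an eigenvalue on any finite covering of $Y$, while its $L^2$ eigenspace on $\wt Y$ has $\G$--dimension $h$;
\item $\liminf_iN_i(\lambda)/d_i=N_\G(\lambda)$ and $\limsup_iN_i(\lambda)/d_i=N_\G(\lambda)+h$.
\end{enumerate}
\end{thm}

The proof starts from a familiar observation. Let $z\in\G$ have infinite order, and let $f$ be a real function on the circle which vanishes on a set of positive measure but at no root of unity. Then $f(z)$ has a kernel on $\ell^2\G$ and is invertible on each $\ell^2(\G_i\backslash\G)$. But $f(z)$ is not local. The difficulty is to reproduce it \emph{exactly} by a differential operator, since any error may destroy the kernel.

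We do this on a manifold whose universal covering carries an action of a torus, normalized by $\G$. A character of the torus can then record an element of $\G$, and conservation of characters cancels all the errors coming from the tails of Green functions. Each Fourier coefficient of $f$ is obtained by carrying a section from a point $x$ to $z^kx$ in a bounded number of steps. If $z$ is sufficiently distorted, the loss along the way is subexponential in $k$. This leaves room for functions $f$ which are not quasianalytic.

Several ingredients are borrowed. The decomposition along orbits of characters is the one used on torus bundles by Atiyah, Donnelly and Singer \cite{ADS}, and our zero modes come from Witten's deformation \cite{Wi}. Principal bundles were used to produce $L^2$ eigenvalues by Kobayashi, Ono and Sunada \cite{KOS}. Our way of turning an eigenvalue of a Laplacian into a kernel of a Dirac operator is suggested by the harmonic spinors on Berger spheres \cite{Hi,Ba}.

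Section \ref{setting} describes the groups and the manifold. In Section \ref{tower} we recall the eta invariant and express the error in \eqref{question} through small eigenvalues. Section \ref{analysis}, the core of the paper, realizes $f(z)$ by a Dirac operator with a potential. Section \ref{geometric} removes the potential. The theorems are proved in Section \ref{proofs} and compared with L\"uck's theorem in Section \ref{comparison}.

{\small\tableofcontents}

\section{Geometric setting}\label{setting}

\subsection{The groups}

Let $\G\subset GL_\nu(\Z)$ be finitely presented, with a fixed finite symmetric generating set. The \emph{cost} of a word $s_1\cdots s_\ell$ in the generators is
$$(\ell+1)\max_{0\le t\le\ell}\|(s_1\cdots s_t)^{-1}\| ,$$
where $\|\cdot\|$ is the operator norm.

\begin{dfn}\label{admissible}
The group $\G$ is \emph{admissible} if there are an element $z\in\G$ of infinite order, an integer $r\ge2$ and constants $C>0$, $0<\alpha<1$ with the following property. For every $k\ge1$ one can write
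\begin{equation}\label{factor}
z^k=g_{k,1}\cdots g_{k,r},
\end{equation}
where each $g_{k,j}$ is represented by a word of cost at most $Ck^\alpha$.
\end{dfn}

Consider first the unitriangular $4\times4$ matrices, generated by the elementary matrices $x_{ij}^{\pm1}$, and put $z=x_{14}$. The identity $[[x_{12}^a,x_{23}^b],x_{34}^c]=z^{abc}$ writes $z^{abc}$ as a product of ten powers of generators. Let $s=\lfloor k^{1/3}\rfloor+1$ and expand $k=a_0+a_1s+a_2s^2$ in base $s$. Then $z^k$ is a product of thirty powers of generators, with exponents at most $s$ in modulus. Each has cost $O(s^2)$, so the group is admissible with $\alpha=2/3$.

Suppose next that $z$ has infinite order and that $z^k$ has word length $O(\log k)$. Cut a shortest word into $r$ nearly equal pieces. For $r$ large, each piece has cost $O(k^{1/2})$, and $\G$ is admissible. This applies to an elementary matrix in $SL_\nu(\Z)$, $\nu\ge3$ \cite{LMR}. It also applies to a nonzero vector of $\Z^2$ in $\Z^2\rtimes\Z\subset GL_3(\Z)$ when the monodromy is hyperbolic \cite{Gr}.

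From now on $\G$, $z$, $r$, $\alpha$ and the factorizations \eqref{factor} are fixed. We put
$$h_{k,j}=g_{k,1}\cdots g_{k,j},\qquad h_{k,0}=1 .$$
Choose an integer $p\ge1$ and a real $\beta$ with $\alpha+1/p<\beta<1$. Choose also an injection $a:\{1,2,\dots\}\to\Z^p$ with $\|a(k)\|\le Ck^{1/p}$. Throughout, constants $C$ do not depend on $k$ or on the covering under consideration.

\subsection{The lattice of weights}

Let $\G$ act on $\Mat=\Mat_\nu(\Z)$ by left multiplication, on $\Mat\otimes\Mat$ diagonally, and on $\Z^p$ trivially. Put
$$W_0=\Mat\oplus(\Mat\otimes\Mat),\qquad W_j=\Mat\oplus\Z^p\quad(1\le j\le r).$$
Let $W$ be the sum of two copies of $W_0\oplus\dots\oplus W_r$, and let $n\ge4$ be its rank. The second copy only ensures that $\G$ acts with determinant one. In the first copy we single out the vectors
$$m_0=(1,1\otimes1)\in W_0,\qquad m_{k,j}=(h_{k,j-1},a(k))\in W_j\quad(k\ge1,\ 1\le j\le r).$$

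\begin{lem}\label{sidon}
These vectors have trivial stabilizers in $\G$. Moreover:
\begin{enumerate}
\item if $\gamma m_{k,j}=\gamma'm_{k',j}$, then $k=k'$ and $\gamma=\gamma'$;
\item if $\gamma_1m_0+\gamma_2m_0=\gamma_3m_0+\gamma_4m_0$, then $(\gamma_3,\gamma_4)$ is $(\gamma_1,\gamma_2)$ or $(\gamma_2,\gamma_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the last assertion needs an argument. The hypothesis gives $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ and $\gamma_1^{\otimes2}+\gamma_2^{\otimes2}=\gamma_3^{\otimes2}+\gamma_4^{\otimes2}$. Hence $(\gamma_1-\gamma_2)^{\otimes2}=(\gamma_3-\gamma_4)^{\otimes2}$, so $\gamma_1-\gamma_2=\pm(\gamma_3-\gamma_4)$.
\end{proof}

\subsection{The manifold}

Let $T=\operatorname{Hom}(W,U(1))\cong U(1)^n$, and let $e_m$ be the character of $T$ given by $m\in W$. The group $\G$ acts on $T$ so that $e_m(\gamma^{-1}y)=e_{\gamma m}(y)$. Take a closed oriented $n$--manifold $N$ with fundamental group $\G$, and form the torus bundle $\G\backslash(\wt N\times T)$.

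The torus also acts on $S^{2n}\subset\C^n\times\R$. The set where this action is free is the product of $T$ with the part of the sphere where all $n$ complex coordinates are real and positive. Remove from it a tube $(\text{$n$--disc})\times T$, and call what is left of $S^{2n}$ the \emph{cap}. Remove such a tube from the torus bundle as well, and glue in the cap along $S^{n-1}\times T$, respecting the product structures.

The result is a closed oriented $2n$--manifold $M$. The cores of the tubes have codimension $n\ge3$, so the cap is simply connected, and van Kampen's theorem gives $\pi_1M=\G$. The universal covering $\wt M$ is obtained from $\wt N\times T$ by inserting one cap for each element of $\G$. It carries an action of $T\rtimes\G$. We call an object on $M$ \emph{invariant} if its lift to $\wt M$ is $T$--invariant.

The set where $T$ acts freely on $\wt M$ is a product $\wt O\times T$, with $\wt O$ connected and $\G$ acting diagonally. Its complement is a locally finite union of submanifolds of codimension two. Let $o\in M$ be the north pole of the cap. Choose an invariant metric on $M$ which is flat near $o$ and makes the two factors of $\wt O\times T$ orthogonal. Such a metric is obtained by patching a metric of this kind on the torus bundle with a rotationally symmetric metric on $S^{2n}$.

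\subsection{Fourier components}

A section $s$ of a $(T\rtimes\G)$--equivariant Hermitian bundle on $\wt M$ has \emph{weight} $m\in W$ if $s(yx)=e_m(y)\,y\cdot s(x)$ for all $y\in T$. If $s$ has weight $m$, then $\gamma s$ has weight $\gamma m$.

Let $\G'\subset\G$ be a subgroup and put $M'=\G'\backslash\wt M$. For a section $s$ on $M'$, denote by $s_m$ the component of weight $m$ of its lift. Then $\gamma s_m=s_{\gamma m}$ for $\gamma\in\G'$. Parseval's formula on a $T$--invariant fundamental domain gives an orthogonal decomposition
$$L^2(M')=\bigoplus_{\mathcal O\in\G'\backslash W}\mathcal H_{\mathcal O},\qquad \mathcal H_{\mathcal O}=\{s: s_m=0\text{ for }m\notin\mathcal O\}.$$

We say that a first order operator is of \emph{Dirac type} if its square has principal symbol $|\xi|^2$. Thus an arbitrary potential is allowed. A second order operator with principal symbol $|\xi|^2$ is of \emph{Laplace type}. When formally self--adjoint, such operators are essentially self--adjoint on every covering of a closed manifold.

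\begin{lem}\label{fourier}
Let $B$ be an invariant formally self--adjoint operator of Dirac or Laplace type on $M$, and let $\varphi$ be a bounded Borel function. Then $\varphi(B)$ preserves each $\mathcal H_{\mathcal O}$. If $m$ has trivial stabilizer, then $s\mapsto s_m$ is a unitary map from $\mathcal H_{\G'm}$ onto the $L^2$ sections of weight $m$ on $\wt M$, and $(\varphi(B)s)_m=\varphi(\wt B)s_m$ for all $s\in L^2(M')$.
\end{lem}
\begin{proof}
The Fourier series of a smooth section converges absolutely, locally with all derivatives. So the projection on $\mathcal H_{\mathcal O}$ preserves the core $C_c^\infty$ and commutes with $B$ there. If the stabilizer of $m$ is trivial, unfolding Parseval's formula gives $\|s\|=\|s_m\|$ on $\mathcal H_{\G'm}$. On compactly supported smooth sections of weight $m$, the inverse map is summation over $\G'$, and this intertwines $\wt B$ and $B$.
\end{proof}

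\section{The eta invariant along a tower}\label{tower}

Let $B$ be a formally self--adjoint operator of Dirac or Laplace type on a closed manifold with fundamental group $\G$, and fix a tower. Let $\mu_i$ be the counting measure of the spectrum of $B_i$, divided by $d_i$. Let $\mu$ be the spectral measure of $\wt B$ with respect to $\tr_\G$. It is a standard consequence of finite propagation speed that
\begin{equation}\label{weak}
\int\varphi\,d\mu_i\longrightarrow\int\varphi\,d\mu
\end{equation}
for Schwartz functions $\varphi$, see \cite{CGT,Do,LS}. It follows that \eqref{weak} holds for every bounded Borel function with Gaussian decay which is continuous $\mu$--almost everywhere.

Given $\lambda\in\R$, choose $\epsilon>0$ such that $\lambda\pm\epsilon$ are not atoms of $\mu$. The \emph{defects} of $B$ at $\lambda$ are the sequences
$$\delta_i^+=(\mu_i-\mu)\big((\lambda,\lambda+\epsilon)\big),\qquad \delta_i^-=(\mu_i-\mu)\big((\lambda-\epsilon,\lambda)\big).$$
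We always take them modulo sequences tending to zero, so that they do not depend on $\epsilon$. The same definition applies to any vaguely convergent sequence of measures. Defects are additive, and they are unchanged by an increasing homeomorphism of the spectral variable near $\lambda$. By \eqref{weak},
\begin{equation}\label{sum}
\liminf_i\delta_i^\pm\ge0,\qquad \delta_i^++\delta_i^-+\mu_i(\{\lambda\})\longrightarrow\mu(\{\lambda\}).
\end{equation}
In particular the defects tend to zero if $\lambda$ is not an atom of $\mu$.

Now let $D$ be the Dirac operator of a unitary Clifford connection in odd dimension. Recall that
$$\eta_\G(D)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\tr_\G\big(\wt De^{-t\wt D^2}\big)\,dt .$$
The same integral with the ordinary trace gives $\eta(D_i)$. Convergence at $t=0$ follows from the theorem of Bismut and Freed \cite{BF}, see \cite{Ra}.

\begin{lem}\label{eta}
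If $\delta_i^\pm$ are the defects of $D$ at $0$, then
$$\eta(D_i)/d_i-\eta_\G(D)=\delta_i^+-\delta_i^-+o(1).$$
\end{lem}
\begin{proof}
Let $\rho_i$ be the least displacement of a nontrivial element of $\G_i$, so that $\rho_i\to\infty$. The difference of the two normalized traces is an integral of a sum of off--diagonal values of the kernel of $\wt De^{-t\wt D^2}$, indexed by $\G_i\setminus\{1\}$. By the Gaussian estimates \cite{CGT}, it is at most $Ce^{-\rho_i^2/Ct}$ for $t\le1$. So the interval $(0,1]$ contributes $o(1)$, as in \cite[\S4]{Va}.

The interval $[1,\infty)$ contributes $\int\sign(x)\operatorname{erfc}|x|\,d(\mu_i-\mu)(x)$. The function
$$\sign(x)\big(\operatorname{erfc}|x|-\mathbf 1_{(-\epsilon,\epsilon)}(x)\big)$$
is continuous except at $\pm\epsilon$, so \eqref{weak} applies to it. What remains is $\delta_i^+-\delta_i^-$.
\end{proof}

By \eqref{sum}, all limit points of $\eta(D_i)/d_i$ therefore lie within $\dim_\G\Ker\wt D$ of $\eta_\G(D)$. Theorem \ref{main} attains both ends of this interval.

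\section{Analysis of the Dirac operator}\label{analysis}

\subsection{An operator whose kernel is the regular representation}

On complex differential forms we use the notation
$$c(v)=v\wedge{}-\iota_v,\qquad \hat c(v)=v\wedge{}+\iota_v,\qquad \tau=(-1)^q\ \text{ in degree }q .$$
The operators $c(v)$, $\hat c(w)$, $\tau$ anticommute pairwise. For an orthonormal frame $(v_j)$ on a manifold of dimension $l$,
\begin{equation}\label{number}
\sum\nolimits_jc(v_j)\hat c(v_j)=2q-l\quad\text{in degree }q .
\end{equation}

\begin{prop}\label{source}
There are an invariant graded Clifford module $\E=\E^+\oplus\E^-$ on $M$, an invariant odd formally self--adjoint operator $P$ of Dirac type on $\E$, and a smooth section $\psi$ of $\E^+$ on $\wt M$, of weight $m_0$ and $L^2$ norm one, with the following properties on every covering $M'=\G'\backslash\wt M$.
\begin{enumerate}
\item The $L^2$ kernel $K$ of $P$ consists of sections of $\E^+$, and $|P|\ge2$ on $K^\perp$.
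\item The space $K$ has an orthonormal basis $(\psi_{\G'\gamma})$ indexed by $\G'\backslash\G$. Here $\psi_{\G'\gamma}$ is the element of $\mathcal H_{\G'\gamma m_0}$ whose component of weight $\gamma m_0$ is $\gamma\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The module.} Put $\Omega=\Lambda^*T^*M\otimes\C$, graded by $\tau$, and let $\omega=i^nc(v_1)\cdots c(v_{2n})$ be the chirality element. The involution $\omega\tau$ commutes with $c(v)$ and $\tau$, and anticommutes with $\hat c(v)$. So its eigenbundles $\Omega_\pm$ are graded Clifford modules, and $\hat c(v)$ interchanges them.

Let $\Omega_+^{\rm op}$ be $\Omega_+$ with Clifford action $-c$ and grading $-\tau$. Let $x$ be Euclidean coordinates on a small ball centred at $o$. Glue $\Omega_+^{\rm op}$ over $M\setminus\{o\}$ to $\Omega_-$ over the ball by the unitary isomorphism $\hat c(x/|x|)$ of graded Clifford modules. Call the result $\mathcal G$.

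Away from $o$, let $\mathfrak b$ be the endomorphism of $\Omega_+\oplus\mathcal G$ which exchanges the two summands, multiplied by an invariant positive function equal to $|x|$ near $o$. Near $o$ we then have $\Omega_+\oplus\mathcal G=\Omega$ and $\mathfrak b=\hat c(x)$. Thus $\mathfrak b$ is smooth, odd and self--adjoint. It anticommutes with the Clifford action and is invertible away from $o$.

Next fix a lift of the cap to $\wt M$. Define a Hermitian line bundle $\mathcal L$ on $M$ by a unit frame $\sigma_1$ on the cap and a unit frame $\sigma_0$ outside it, with $\sigma_1=e_{m_0}\sigma_0$ near the boundary of the chosen lift. Let $T$ act on the lift of $\mathcal L$ so that $\sigma_0$ has weight $0$, and so that $\sigma_1$ has weight $\gamma m_0$ on the $\gamma$--translate of the chosen cap.

Put $\E=(\Omega_+\oplus\mathcal G)\otimes\mathcal L$. An invariant partition of unity gives an invariant even unitary Clifford connection on $\E$ which, in the frame $\sigma_1$, is the flat one near $o$. Let $D_\E$ be its Dirac operator and put $P=D_\E+t\mathfrak b$, with $t$ large.

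\emph{The estimate.} By \eqref{number}, near $o$ the operator $P^2$ is the harmonic oscillator $\Delta+t^2|x|^2+t(2q-2n)$. On $\R^{2n}$ its kernel is spanned by the function $e^{-t|x|^2/2}$, and its next eigenvalue is $2t$.

Choose invariant smooth functions with $\phi_1^2+\phi_2^2=1$, where $\phi_1=1$ near $o$ and $\phi_1$ is supported in the region where this model holds. Put $\zeta=\phi_1e^{-t|x|^2/2}\sigma_1$. Let $K_0\subset L^2(M';\E^+)$ be the closed span of the lifts of $\zeta$, which have disjoint supports. For $t$ large we have $\|Ps\|\le\|s\|$ on $K_0$. For all $s$ in the domain of $P$,
$$\|Ps\|^2\ge\|P\phi_1s\|^2+\|P\phi_2s\|^2-C\|s\|^2 .$$
If $s\perp K_0$, the first term on the right is at least $2t\|\phi_1s\|^2$. The second is at least $(t^2/C-Ct)\|\phi_2s\|^2$, because $D_\E\mathfrak b+\mathfrak bD_\E$ has order zero. So we can fix $t$, independently of the covering, such that $\|Ps\|\ge2\|s\|$ for $s\perp K_0$.

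\emph{The kernel.} The last inequality applies to all sections of $\E^-$. Hence $P^-$ is bounded below by $2$, and its adjoint $P^+$ is onto and bounded below by $2$ on the orthogonal complement of its kernel. This proves the first assertion.

Let $\Pi$ be the projection on $K$. For $s\in K_0$ we get $2\|s-\Pi s\|\le\|Ps\|\le\|s\|$, so $\Pi$ is bounded below on $K_0$. An element of $K$ orthogonal to $\Pi K_0$ is orthogonal to $K_0$, and therefore vanishes. Thus $\Pi:K_0\to K$ is an isomorphism.

The lift of $\zeta$ indexed by $\G'\gamma$ lies in $\mathcal H_{\G'\gamma m_0}$, and these spaces are mutually orthogonal. By Lemma \ref{fourier}, $K$ is the sum of one line in each of them. On $\wt M$, let $\psi$ be a unit vector of $K$ of weight $m_0$. Lemma \ref{fourier} then identifies the lines on every $M'$ as stated.
\end{proof}

\subsection{A lower bound for the resolvent}

Let $\Delta\ge0$ be the Laplacian on functions and put $R=(\Delta+1)^{-1}$. On $\wt O\times T$, a function of weight $m$ has the form $w(x)e_m(y)$, and
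$$\Delta(we_m)=(\Delta_Ow+|m|_x^2w)\,e_m .$$
Here $\Delta_O$ is the Laplacian of $\wt O$ weighted by the volume of the fibres, and $|m|_x$ is the length of $de_m$ over $x$. Note that $|\gamma m|_{\gamma x}=|m|_x$. All integrals over $\wt O$ will refer to the weighted measure.

Define $R_m$ by $R(we_m)=(R_mw)e_m$. A submanifold of codimension two has zero capacity. Hence $C_c^\infty(\wt O)$ is a core for the form $\int|dw|^2+(|m|_x^2+1)|w|^2$ which defines $R_m^{-1}$. By the Beurling--Deny criterion \cite[\S1.3]{Da}, $R_m$ preserves positivity.

The function $|\psi|$ is $T$--invariant. Choose $x_0\in\wt O$ over which it is not zero. Choose $\chi\in C_c^\infty(\wt O)$ with $\chi\ge0$, equal to $1$ near $x_0$ and supported where $|\psi|\ne0$. For each generator $s$ choose a path from $x_0$ to $sx_0$ in $\wt O$. Fix $\rho>0$ so small that $\chi=1$ on the ball $B_0=B(x_0,2\rho)$, and that the balls of radius $4\rho$ centred on these paths are relatively compact normal balls.

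\begin{lem}\label{green}
Let $g=s_1\cdots s_\ell$ be a word, let $\gamma\in\G$ and $m\in W$, and put
$$\Theta=1+\max_{0\le t\le\ell}\|(\gamma s_1\cdots s_t)^{-1}m\| .$$
If $F\in C_c^\infty(\wt O)$ is nonnegative and $F\ge1$ on $\gamma B_0$, then
$$R_mF\ge e^{-C(\ell+1)\Theta}\quad\text{on }\gamma gB_0 ,$$
with $C$ independent of $g$, $\gamma$, $m$ and $F$.
\end{lem}
\begin{proof}
By equivariance we may take $\gamma=1$. Translates of the chosen paths form a path of length at most $C\ell$ from $x_0$ to $gx_0$. Within distance $3\rho$ of it, the potential $U=|m|_x^2+1$ is at most $C\Theta^2$. The function $w=R_mF$ is smooth and nonnegative, and $(\Delta_O+U)w\ge0$.

Fix a bump function $\phi$ supported in $B_0$ and equal to $1$ on $B(x_0,\rho)$. Then $(\Delta_O+U)\phi\le C\Theta^2F$. By positivity of $R_m$, we get $w\ge1/(C\Theta^2)$ on $B(x_0,\rho)$.

Now let $x$ be a point of the path, and let $d$ denote the distance from $x$. On the annulus $\rho\le d\le3\rho$ consider
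$$u=e^{-\theta(d-\rho)}-e^{-2\theta\rho},\qquad \theta=C'\Theta .$$
It satisfies $(\Delta_O+U)u\le(-\theta^2+C\theta+C\Theta^2)e^{-\theta(d-\rho)}\le0$ when $C'$ is large. It is at most $1$ on the inner boundary and vanishes on the outer one. The maximum principle gives, for $C'$ large,
$$\inf_{B(x,2\rho)}w\ge\tfrac12e^{-\theta\rho}\inf_{B(x,\rho)}w .$$
Apply this at $O(\ell+1)$ successive points of the path, spaced at most $\rho$ apart.
\end{proof}

Put $\chi_{k,j}=h_{k,j}\cdot\chi$, the translate of $\chi$, and define
\begin{equation}\label{amplitude}
I_k=\int_{\wt O}\chi_{k,r}\,R_{m_{k,r}}\,\chi_{k,r-1}\,R_{m_{k,r-1}}\cdots\chi_{k,1}\,R_{m_{k,1}}\,\chi_{k,0}.
\end{equation}
Apply Lemma \ref{green} with $\gamma=h_{k,j-1}$, $g=g_{k,j}$ and $m=m_{k,j}$. Then
$$(\gamma s_1\cdots s_t)^{-1}m=\big((s_1\cdots s_t)^{-1},a(k)\big),$$
so $(\ell+1)\Theta\le Ck^{\alpha+1/p}$ by admissibility. Doing this for $j=1,\dots,r$ gives
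\begin{equation}\label{lower}
I_k\ge\exp(-Ck^{\alpha+1/p}).
\end{equation}

\subsection{The potentials}

For a real function $f=\sum_{k\in\Z}\hat f(k)e^{ik\vartheta}$ on the circle put
$$\|f\|_\beta=\sup\nolimits_k|\hat f(k)|\,e^{|k|^\beta}.$$
Assume that this is finite. We attach bundle maps $V_0,\dots,V_r$ on $M$ to $f$.

The section $\xi=\chi\psi/|\psi|^2$ of $\E^+$ on $\wt M$ is smooth and compactly supported, and it has weight $m_0$. For $k\ge1$ consider the following compactly supported bundle maps on $\wt M$. The Hermitian product is linear in the first variable.
$$\begin{array}{lll}
v_{k,0}:\E^+\to\C,& s\mapsto\langle s,\xi\rangle\,e_{m_{k,1}},&\text{of weight }m_{k,1}-m_0,\\[3pt]
v_{k,j}:\C\to\C,& u\mapsto u\,\chi_{k,j}\,e_{m_{k,j+1}-m_{k,j}},&\text{of weight }m_{k,j+1}-m_{k,j}\quad(0<j<r),\\[3pt]
v_{k,r}:\C\to\E^+,& u\mapsto u\,e_{-m_{k,r}}\,(z^k\xi),&\text{of weight }z^km_0-m_{k,r}.
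\end{array}$$
Choose complex numbers $\epsilon_k$ with $\epsilon_k^{r+1}=\hat f(k)/I_k$, and put
$$V_j=\sum_{k\ge1}\epsilon_k\sum_{\gamma\in\G}\gamma\cdot v_{k,j}\qquad(0\le j\le r).$$

The inner sum is locally finite and descends to $M$. The translate $h_{k,j}^{-1}\cdot v_{k,j}$ is the product of a fixed compactly supported bundle map and a character $e_m$ with $\|m\|\le Ck$. So each $C^l$ norm of the inner sum grows at most polynomially in $k$. On the other hand, by \eqref{lower},
$$|\epsilon_k|^{r+1}\le\|f\|_\beta\exp(-k^\beta+Ck^{\alpha+1/p}).$$
Since $\beta>\alpha+1/p$, the series converges in $C^\infty$, and
\begin{equation}\label{small}
\|V_j\|_\infty\le C\|f\|_\beta^{1/(r+1)}.
\end{equation}

On a covering $M'$ let $\Pi$ be the projection on $K=\Ker P$. Let $Z$ be the unitary operator on $K$ given by $Z\psi_{\G'\gamma}=\psi_{\G'\gamma z}$. Put
$$G=V_r\,R\,V_{r-1}\,R\cdots V_1\,R\,V_0 .$$
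The next identity has no error term, and this is the point of the construction.

\begin{prop}\label{exact}
On every covering, $\Pi G|_K=\sum_{k\ge1}\hat f(k)Z^k$. Consequently
$$\Pi\big(\hat f(0)+G+G^*\big)|_K=f(Z).$$
\end{prop}
\begin{proof}
By norm convergence we may assume that only finitely many $\epsilon_k$ are nonzero. Fix $\gamma_1,\gamma_2\in\G$. Put $s^0=\psi_{\G'\gamma_1}$ and $s^j=RV_{j-1}s^{j-1}$ for $1\le j\le r$. By Lemma \ref{fourier},
$$\langle Gs^0,\psi_{\G'\gamma_2}\rangle_{M'}=\big\langle(V_rs^r)_{\gamma_2m_0},\gamma_2\psi\big\rangle_{\wt M}.$$

The weights occurring in $V_0,\dots,V_{j-1}$ lie in the $\G$--invariant sublattice $W_0\oplus\dots\oplus W_j$, and $R$ preserves each $\mathcal H_{\mathcal O}$. By induction,
\begin{equation}\label{support}
(s^j)_m=0\quad\text{unless}\quad m\in W_0\oplus\dots\oplus W_j .
\end{equation}

We now compute backwards. The component $(V_rs^r)_{\gamma_2m_0}$ is the locally finite sum, over all pairs $(k,\gamma)$, of the terms
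\begin{equation}\label{term}
\epsilon_k\,(\gamma\cdot v_{k,r})\,(s^r)_{w+\gamma m_{k,r}},\qquad w=\gamma_2m_0-\gamma z^km_0\in W_0 .
\end{equation}
Fix such a pair, and let $1\le j\le r$. The weight $m=w+\gamma m_{k,j}$ has trivial stabilizer, since its component in $W_j$ has. Hence $(s^j)_m=\wt R\,(V_{j-1}s^{j-1})_m$, where $\wt R$ is the resolvent on $\wt M$.

By \eqref{support}, a summand $\gamma'\cdot v_{k',j-1}$ of $V_{j-1}$ can contribute to this component only if $\gamma'm_{k',j}=\gamma m_{k,j}$. By Lemma \ref{sidon} this means $(k',\gamma')=(k,\gamma)$. With the convention $m_{k,0}=m_0$ we obtain
$$(s^j)_{w+\gamma m_{k,j}}=\epsilon_k\,\wt R\,(\gamma\cdot v_{k,j-1})\,(s^{j-1})_{w+\gamma m_{k,j-1}}.$$

After $r$ steps we reach $(s^0)_{w+\gamma m_0}$. This vanishes unless
$$\gamma_2m_0+\gamma m_0=\gamma z^km_0+\gamma_3m_0\quad\text{for some }\gamma_3\in\G'\gamma_1 .$$
Since $z^k\ne1$, Lemma \ref{sidon} forces $\gamma=\gamma_3$ and $\gamma_2=\gamma z^k$.

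So for each $k$ at most one term \eqref{term} survives, namely the one with $\gamma=\gamma_2z^{-k}$, and it does so only if $\G'\gamma_2=\G'\gamma_1z^k$. In that case $w=0$ and $(s^0)_{\gamma m_0}=\gamma\psi$. Translating by $\gamma^{-1}$, the scalar product of this term with $\gamma_2\psi$ is
$$\epsilon_k^{r+1}\big\langle v_{k,r}\wt R\,v_{k,r-1}\cdots\wt R\,v_{k,0}\psi,\ z^k\psi\big\rangle .$$
Pointwise we have $v_{k,0}\psi=\chi e_{m_{k,1}}$ and $\langle z^k\xi,z^k\psi\rangle=\chi_{k,r}$. By \eqref{amplitude}, the last expression is therefore $\epsilon_k^{r+1}I_k=\hat f(k)$. This proves the first formula. The second follows because $f$ is real.
\end{proof}

\subsection{The self--adjoint perturbation}

Let $U_+$ and $U_-$ be disjoint open subsets of the circle. We assume that $U_+\cup U_-$ contains all roots of unity and that
$$b=1-|U_+|-|U_-|>0,$$
where $|\cdot|$ is normalized length. For a tower, let $n_i$ be the order of $z$ in $\G/\G_i$, and let $\nu_i$ be the uniform probability measure on the $n_i$--th roots of unity. Since $z$ has infinite order, $n_i\to\infty$.

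\begin{dfn}\label{type}
An operator $B$ as in Section \ref{tower} \emph{realizes $(U_+,U_-)$ at $\lambda$ with multiplicity $\kappa$} if:
\begin{enumerate}
\item $\lambda$ is not an eigenvalue of the lift of $B$ to any finite covering;
\item $\dim_\G\Ker(\wt B-\lambda)=\kappa b$;
\item for every tower, the defects of $B$ at $\lambda$ are $\delta_i^\pm=\kappa\big(\nu_i(U_\pm)-|U_\pm|\big)+o(1)$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{realization}
There is a Hermitian bundle $E$ on $M$ with the following property. For each pair $(U_+,U_-)$ as above, some formally self--adjoint operator $A$ of Dirac type on $E$ realizes the pair at $0$ with multiplicity $1$. Moreover, a fixed neighbourhood of $-1/4$ contains no spectrum of $A$ on any covering.
\end{thm}
\begin{proof}
\emph{First step: the function.} For an arc $(\vartheta_0,\vartheta_1)$, the function $\exp\big(-[(\vartheta-\vartheta_0)(\vartheta_1-\vartheta)]^{-l}\big)$, extended by zero, belongs to the Gevrey class of order $1+1/l$. Its Fourier coefficients are $O(\exp(-c|k|^{l/(l+1)}))$ for some $c>0$. So its norm $\|\cdot\|_\beta$ is finite when $l/(l+1)>\beta$. Sum such functions over the components of $U_+$ and $U_-$, with small coefficients of the appropriate signs. We obtain a real $f$ with $\|f\|_\beta$ as small as we wish and
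$$\{f>0\}=U_+,\qquad\{f<0\}=U_- .$$

\emph{Second step: the operator.} Regard $V_0$ as taking values in forms of degree zero, and extend $V_r$ by zero on forms of positive degree. The other $V_j$ are functions. On sections $u=(u_1,\dots,u_{2r})$ of $\Omega^{\oplus2r}$ define $L$ by
$$(Lu)_{2j-1}=(d+d^*-i)u_{2j-1}-V_{j-1}u_{2j-2},\qquad (Lu)_{2j}=(d+d^*+i)u_{2j}-u_{2j-1},$$
for $1\le j\le r$, where the term $V_{j-1}u_{2j-2}$ is omitted for $j=1$. This operator is triangular with invertible diagonal, hence invertible on every covering. Put $Js=(V_0s,0,\dots,0)$ for $s\in\E^+$, and $J'u=V_ru_{2r}$. Since $(d+d^*-i)(d+d^*+i)=\Delta+1$, we have $J'L^{-1}J=G$.

On $E=\E^+\oplus\E^-\oplus\Omega^{\oplus2r}\oplus\Omega^{\oplus2r}$ define
$$A=\begin{pmatrix}\hat f(0)&P^-&J'&-J^*\\ P^+&0&0&0\\ J'^*&0&0&L^*\\ -J&0&L&0\end{pmatrix}.$$
This is a formally self--adjoint differential operator of Dirac type.

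Let $A_0$ be the operator obtained for $f=0$. In that case $\|L^{-1}\|\le2$. So on every covering the kernel of $A_0$ is $K$, and $|A_0|\ge1/2$ on $K^\perp$. By \eqref{small} we may assume that the potential $V=A-A_0$ has norm less than $1/8$. This already gives the assertion about $-1/4$.

\emph{Third step: the Schur complement.} We continue to write $\Pi$ for the projection on $K$. Let $A^\perp$ be the compression of $A$ to $K^\perp$. For $|x|\le1/4$, the operator $A^\perp-x$ has an inverse of norm at most $8$. Define on $K$
$$S(x)=\Pi V\Pi-x-\Pi V(1-\Pi)(A^\perp-x)^{-1}(1-\Pi)V\Pi .$$
For $s\in K$ there is exactly one $v$ with $\Pi v=s$ and $(A-x)v\in K$, and then $(A-x)v=S(x)s$. In particular, $\Pi$ maps $\Ker(A-x)$ isomorphically onto $\Ker S(x)$. The bounds above give
\begin{equation}\label{slope}
\|S(0)\|<1/4,\qquad -2\le S'(x)\le-1 .
\end{equation}

We claim that $S(0)=f(Z)$. Let $s\in K$ and put $Q=\hat f(0)+G+G^*$. The range of $P^-$ is the orthogonal complement of $K$ in $L^2(M';\E^+)$. So there is $s^-$ with $P^-s^-=-(1-\Pi)Qs$. Take
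$$v=\big(s,\ s^-,\ L^{-1}Js,\ -(L^*)^{-1}J'^*s\big).$$
The last three components of $Av$ vanish, and the first is $Qs+P^-s^-=\Pi Qs$. The claim now follows from Proposition \ref{exact}.

\emph{Fourth step: kernels and defects.} On a finite covering, $Z$ permutes a finite basis. Its eigenvalues are roots of unity, so $f(Z)$ and $A$ are invertible. On $\wt M$ we have $K\cong\ell^2\G$ as Hilbert $\G$--modules, and the spectral measure of $Z$ is normalized length. The isomorphism $\Ker\wt A\cong\Ker f(Z)$ is equivariant. Hence $\dim_\G\Ker\wt A=|\{f=0\}|=b$.

Finally fix a tower. On the $i$--th covering, let $\sigma_1(x)\le\dots\le\sigma_{d_i}(x)$ be the eigenvalues of $S(x)$. By \eqref{slope} and the min--max principle, each $\sigma_l$ has difference quotients in $[-2,-1]$. It therefore has exactly one zero $x_l$ in $[-1/4,1/4]$, and $x_l/\sigma_l(0)\in[1/2,1]$. The $x_l$ are the eigenvalues of $A_i$ in this interval, with multiplicity. The normalized counting measure of the $\sigma_l(0)$ is $f_*\nu_i$. So for $0<\epsilon<1/4$,
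$$\nu_i\{0<f<\epsilon\}\le\mu_i\big((0,\epsilon)\big)\le\nu_i\{0<f<2\epsilon\}.$$
Outside a countable set of values of $\epsilon$, equidistribution of $\nu_i$ gives
$$\nu_i\{0<f<\epsilon\}=\nu_i(U_+)-|U_+|+|\{0<f<\epsilon\}|+o(1),$$
and the same with $2\epsilon$. It follows that
$$\limsup_i\big|\delta_i^+-\nu_i(U_+)+|U_+|\big|\le\mu\big((0,\epsilon)\big)+|\{0<f<2\epsilon\}| .$$
The left side does not depend on $\epsilon$, and the right side tends to zero with $\epsilon$. The argument for $\delta_i^-$ is the same.
\end{proof}

\section{Geometric operators}\label{geometric}

\subsection{The Laplacian on functions}

\begin{prop}\label{kk}
There are arbitrarily large integers $\kappa$ with the following property. For each pair $(U_+,U_-)$ as above, there are a closed oriented Riemannian manifold $Y$ with $\pi_1Y=\G$ and a number $\lambda>0$, such that the Laplacian on functions of $Y$ realizes the pair at $\lambda$ with multiplicity $\kappa$.
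\end{prop}
\begin{proof}
Take $A$ from Theorem \ref{realization}, and put $\lambda_0=1/64$. The equation $(x+1/8)^2=\lambda_0$ has the solutions $0$ and $-1/4$. The left side is increasing near $0$, and $A$ has no spectrum near $-1/4$. So $(A+1/8)^2$ realizes the pair at $\lambda_0$ with multiplicity $1$.

Let $H$ be the sum of $l$ copies of this operator and $l$ copies of its complex conjugate. It realizes the pair at $\lambda_0$ with multiplicity $2l$. It acts on $E'=(E\oplus\bar E)^{\oplus l}$, whose rank we denote by $e\ge3$. As $H$ is formally self--adjoint and of Laplace type, it has the form
$$H=\nabla^*\nabla+\Phi$$
with $\nabla$ unitary and $\Phi$ Hermitian \cite[\S2.1]{BGV}. The determinant of $E'$ is trivial as a line bundle with connection. Thus $\nabla$ comes from a connection on a principal $SU(e)$--bundle $\mathcal P\to M$.

For a representation $\varrho$ of $SU(e)$ and a tensor $q=\sum q^{ab}X_a\otimes X_b\in\operatorname{Sym}^2\mathfrak{su}(e)$, put
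$$q_\varrho=-\sum q^{ab}\varrho(X_a)\varrho(X_b).$$
For the standard representation, the map $q\mapsto q_{\rm st}$ is onto the Hermitian matrices. Indeed its image contains every orthogonal projection of rank two, and these span because $e\ge3$. Using an equivariant right inverse, we find a smooth section $q^1$ of $\operatorname{Sym}^2(\operatorname{ad}\mathcal P)$ with $q^1_{\rm st}=\Phi$.

Let $q^0$ be the dual of a bi-invariant metric, so that $q^0_\varrho$ is the Casimir constant $C_\varrho$ for irreducible $\varrho$. For $s$ large, $q^1+sq^0$ is positive definite. It is then dual to an invariant metric on the fibres of $\mathcal P$. Together with the connection and the metric of $M$, this defines a metric $g_{\mathcal P}$. Put
$$Y=\mathcal P\times S^2,\qquad g_Y=g_{\mathcal P}+w^2g_{S^2},\qquad \lambda=\lambda_0+sC_{\rm st}.$$
Here the positive function $w$ on $M$ is chosen so that the fibres of $Y\to M$ have constant volume. These fibres are connected and simply connected, so $\pi_1Y=\G$, and $Y$ is orientable.

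The Riemannian measure of $Y$ is a constant multiple of the local product of the measure of $M$, Haar measure and the area of $S^2$. Apply the Peter--Weyl theorem to the Dirichlet form. On every covering, the Laplacian on functions constant along $S^2$ is the direct sum, over irreducible $\varrho$, of $\dim\varrho$ copies of
$$H_\varrho+sC_\varrho,\qquad H_\varrho=\nabla^*\nabla+q^1_\varrho ,$$
acting on the bundle associated with $\varrho$. Note that $H_\varrho$ does not depend on $s$. For the standard representation and its dual, $H_\varrho$ is $H$ and its conjugate. These two representations together realize the pair at $\lambda$ with multiplicity $\kappa=4le$.

For all other irreducible $\varrho$ we have $C_\varrho\ne C_{\rm st}$. Indeed the Casimir constant increases strictly when a nonzero dominant weight is added to the highest weight, and on $\Lambda^j\C^e$ it is proportional to $j(e-j)$. There are countably many $\varrho$ and countably many finite coverings. On each of these, and on $\wt M$, the operator $H_\varrho$ has countably many eigenvalues. So we can choose $s$ such that
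$$\lambda_0+s(C_{\rm st}-C_\varrho)$$
is never one of them. Then the remaining summands do not have the eigenvalue $\lambda$ on a finite or on the universal covering. By \eqref{sum}, their total defects at $\lambda$ tend to zero.

Finally, the Laplacian is at least $2/\max w^2$ on functions with mean zero along $S^2$. Multiplying $w$ by a small constant makes this larger than $\lambda+1$ and changes nothing else. The number $\kappa=4le$ does not depend on the pair and tends to infinity with $l$.
\end{proof}

\subsection{The Dirac operator of a Clifford connection}

Let $Y$ be closed and oriented, of dimension $k+1\ge3$, and let $\lambda>0$. Put $X=Y\times S^k$, with the sphere so small that its nonzero eigenvalues on forms exceed $\lambda+1$. Then $X$ has odd dimension $2k+1$, and $\pi_1X=\pi_1Y$. On the Clifford module $(\Lambda^*T^*X\otimes\C,\,c)$ consider the connection
\begin{equation}\label{connection}
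\nabla_v=\nabla^{LC}_v+(-1)^k\sqrt\lambda\;\hat c(v)\,\tau .
\end{equation}
The endomorphism $\hat c(v)\tau$ is skew--adjoint and commutes with Clifford multiplication. So \eqref{connection} is a unitary Clifford connection. By \eqref{number}, its Dirac operator acts on forms of degree $q$ by
$$D=d+d^*+(-1)^{q-k}\sqrt\lambda\,(2q-2k-1).$$

\begin{prop}\label{dirac}
If the Laplacian on functions of $Y$ realizes $(U_+,U_-)$ at $\lambda$ with multiplicity $\kappa$, then $D$ realizes it at $0$ with multiplicity $2\kappa$.
\end{prop}
\begin{proof}
We use the $L^2$ Hodge decomposition on a finite or on the universal covering, where exact and coexact refer to closures of ranges. On harmonic forms, $|D|\ge\sqrt\lambda$. The polar decomposition of $d$ identifies the coexact $q$--forms with the exact $(q+1)$--forms. With $j=q-k$, the operator $D$ acts on their sum by
$$\begin{pmatrix}(-1)^j\sqrt\lambda\,(2j-1)&\sqrt\Delta\\ \sqrt\Delta&-(-1)^j\sqrt\lambda\,(2j+1)\end{pmatrix}.$$
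This is unitarily equivalent to the sum of the two operators
$$-(-1)^j\sqrt\lambda\pm\sqrt{4j^2\lambda+\Delta}.$$
They have modulus at least $\sqrt\lambda$, except for the operator $\sqrt\Delta-\sqrt\lambda$ on coexact $k$--forms.

Below $\lambda+1$ only forms which are harmonic along $S^k$ occur. The coexact $k$--forms among them are of two kinds. The first are products of the volume form of $S^k$ with functions orthogonal to $\Ker\Delta$ on the covering of $Y$. The second are the coexact $k$--forms on the covering of $Y$; they correspond to the same space of functions through the polar decomposition of $*d$.

All these identifications are equivariant. So near $0$, the spectral measure of $D$ is twice the image under $x\mapsto\sqrt x-\sqrt\lambda$ of the spectral measure of the Laplacian on functions of $Y$. This holds on all the coverings considered, and the proposition follows.
\end{proof}

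\section{The eta invariant and the index formula}\label{proofs}

It remains to choose the open sets.

\begin{lem}\label{sets}
Let $0<b<1$ and fix a tower. There are disjoint open sets $U_\pm$, whose union contains all roots of unity and has measure $1-b$, such that
$$\liminf_i\big(\nu_i(U_+)-|U_+|\big)=\liminf_i\big(\nu_i(U_-)-|U_-|\big)=0 .$$
\end{lem}
\begin{proof}
Enumerate the roots of unity. We construct increasing sequences of sets $F_j^+$ and $F_j^-$. They are finite unions of pairwise disjoint open arcs whose endpoints are not roots of unity, and they satisfy
\begin{equation}\label{length}
1-b-2^{-j}<|F_j^+|+|F_j^-|<1-b .
\end{equation}
Start with $F_0^\pm=\emptyset$. Given $F_j^\pm$, choose an index $i_j$, larger than the preceding ones, such that $\nu_{i_j}(F_j^\pm)$ is within $2^{-j}$ of $|F_j^\pm|$ for both signs.

Consider the $n_{i_j}$--th roots of unity together with the first $j$ roots of the enumeration. Cover those which are not yet covered by very short new arcs. Then add further arcs so that \eqref{length} holds for $j+1$. Give all the new arcs the sign $(-1)^j$.

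Put $U_\pm=\bigcup_jF_j^\pm$. If $\sigma$ is the sign opposite to $(-1)^j$, then $\nu_{i_j}(U_\sigma)=\nu_{i_j}(F_j^\sigma)$, which is within $2^{1-j}$ of $|U_\sigma|$. So both lower limits are at most zero. They are nonnegative because the sets are open.
\end{proof}

Suppose that an operator realizes this pair with multiplicity $\kappa$. Since $\nu_i(U_+)+\nu_i(U_-)=1$, its defects satisfy
\begin{equation}\label{oscillation}
\delta_i^++\delta_i^-\longrightarrow\kappa b,\qquad \liminf_i\delta_i^\pm=0,\qquad \limsup_i\delta_i^\pm=\kappa b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{laplace}]
Choose $\kappa>h$ as in Proposition \ref{kk}, and apply that proposition to the sets of Lemma \ref{sets} with $b=h/\kappa$. The first assertion is part of Definition \ref{type}. By \eqref{weak} we have $N_i(\lambda)/d_i-N_\G(\lambda)=\delta_i^-+o(1)$. So the second assertion follows from \eqref{oscillation}.
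\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proceed in the same way with $b=h/2\kappa$, and take $X$ and $D$ from Proposition \ref{dirac}. The first assertion again follows from Definition \ref{type}. The second follows from Lemma \ref{eta} and from \eqref{oscillation} with multiplicity $2\kappa$.

For the last statement, replace the pair by $(U_+\cup U_-,\emptyset)$. Then $\delta_i^+\to h$ and $\delta_i^-\to0$ along every tower, and Lemma \ref{eta} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{index}]
The manifold $X=Y\times S^k$ bounds $X_0=Y\times B^{k+1}$, which also has fundamental group $\G$. Give $X_0$ a metric of product type near the boundary, with outward normal $\partial_u$. Consider the Clifford module $\Lambda^*T^*X_0\otimes\C$, graded by parity.

Its even part restricts to a Clifford module on $X$, with action $c(\partial_u)^{-1}c(v)$. The isomorphism between the Clifford algebra of $X$ and the even Clifford algebra of $X_0$ identifies this module with $(\Lambda^*T^*X\otimes\C,\,c)$, compatibly with the Levi-Civita connections. Extend the correction term in \eqref{connection} to the odd part by requiring that it commute with $c(\partial_u)$, and cut it off inside the collar. We obtain a unitary Clifford connection on $X_0$ whose Dirac operator satisfies $\mathcal D^+=c(\partial_u)(\partial_u+D)$ near the boundary.

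Let $\mathcal I$ be the integral of the Atiyah--Singer form over $X_0$. Each $D_i$ is invertible, so the index of the boundary value problem equals the $L^2$ index with a cylinder attached. The formulas of Atiyah, Patodi and Singer \cite{APS} and of Ramachandran \cite{Ra}, in the orientation convention of \cite{An}, read
$$\frac{\ind\mathcal D_i^+}{d_i}=\mathcal I+\frac{\eta(D_i)}{2d_i},\qquad \ind_\G\mathcal D^+=\mathcal I+\frac{\eta_\G(D)-h}2 .$$
Now apply Theorem \ref{main}.
\end{proof}

\section{Comparison with L\"uck's approximation theorem}\label{comparison}

The kernel of the de Rham operator is computed by a finite matrix over $\Z\G$, obtained from a triangulation, and the proof in \cite{Lu} takes place on that matrix. By \cite{JZ}, complex coefficients would do as well. The operator of Theorem \ref{main} therefore has no combinatorial model of this kind: no finite matrix over $\C\G$ has kernels of the same dimensions as $D$ on the coverings of the tower and on the universal covering. Without a finiteness hypothesis approximation was known to fail, for instance for the first Betti numbers of infinitely presented groups \cite{LO}. In our examples the manifold is compact and the operator is local. The infinitely many parameters are the Fourier coefficients of its potential along the torus.

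Some hypothesis on the group is necessary. If $\G=\Z^l$, then $\wt D$ decomposes into a real analytic family of operators over the dual torus. The dimension of their kernels takes its minimum value almost everywhere. Hence $\dim\Ker D_i/d_i\ge\dim_\G\Ker\wt D$, and both formulas \eqref{question} follow from \eqref{sum} and Lemma \ref{eta}. In the unitriangular group the element $z$ is central, and $\wt D$ again decomposes over a circle. Our construction shows that analyticity in this parameter is lost.

We point out what the method does not decide. For the centre of the Heisenberg group, the factorization used in Section \ref{setting} gives exactly $\alpha=1$, which is not enough. Our Dirac operators are twisted, and our manifolds have large dimension. So we do not settle \eqref{question} for the untwisted spin Dirac operator, or for the Dolbeault operator of a holomorphic bundle.

\small
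\begin{thebibliography}{99}

\bibitem{An} P. Antonini. The Atiyah Patodi Singer index formula for measured foliations. arXiv preprint, July 2009.

\bibitem{At} M. F. Atiyah. Elliptic operators, discrete groups and von Neumann algebras. \emph{Ast\'erisque} 32--33:43--72, 1976.

\bibitem{ADS} M. F. Atiyah, H. Donnelly and I. M. Singer. Eta invariants, signature defects of cusps, and values of $L$--functions. \emph{Ann. of Math.} 118:131--177, 1983.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer. Spectral asymmetry and Riemannian geometry I. \emph{Math. Proc. Cambridge Philos. Soc.} 77:43--69, 1975.

\bibitem{Ba} C. B\"ar. Metrics with harmonic spinors. \emph{Geom. Funct. Anal.} 6:899--942, 1996.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne. \emph{Heat kernels and Dirac operators}. Springer, 1992.

\bibitem{BF} J.-M. Bismut and D. S. Freed. The analysis of elliptic families II. \emph{Comm. Math. Phys.} 107:103--163, 1986.

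\bibitem{CG} J. Cheeger and M. Gromov. Bounds on the von Neumann dimension of $L^2$--cohomology and the Gauss--Bonnet theorem for open manifolds. \emph{J. Differential Geom.} 21:1--34, 1985.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17:15--53, 1982.

\bibitem{Da} E. B. Davies. \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem{DW} D. L. DeGeorge and N. R. Wallach. Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$. \emph{Ann. of Math.} 107:133--150, 1978.

\bibitem{Do} H. Donnelly. On the spectrum of towers. \emph{Proc. Amer. Math. Soc.} 87:322--329, 1983.

\bibitem{Gr} M. Gromov. \emph{Asymptotic invariants of infinite groups}. London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

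\bibitem{Hi} N. Hitchin. Harmonic spinors. \emph{Adv. Math.} 14:1--55, 1974.

\bibitem{JZ} A. Jaikin-Zapirain. The base change in the Atiyah and the L\"uck approximation conjectures. \emph{Geom. Funct. Anal.} 29:464--538, 2019.

\bibitem{KOS} T. Kobayashi, K. Ono and T. Sunada. Periodic Schr\"odinger operators on a manifold. \emph{Forum Math.} 1:69--79, 1989.

\bibitem{Li} P. A. Linnell. Division rings and group von Neumann algebras. \emph{Forum Math.} 5:561--576, 1993.

\bibitem{LMR} A. Lubotzky, S. Mozes and M. S. Raghunathan. The word and Riemannian metrics on lattices of semisimple groups. \emph{Publ. Math. IH\'ES} 91:5--53, 2000.

\bibitem{Lu} W. L\"uck. Approximating $L^2$--invariants by their finite-dimensional analogues. \emph{Geom. Funct. Anal.} 4:455--481, 1994.

\bibitem{LO} W. L\"uck and D. Osin. Approximating the first $L^2$--Betti number of residually finite groups. \emph{J. Topol. Anal.} 3:153--160, 2011.

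\bibitem{LS} W. L\"uck and T. Schick. Approximating $L^2$--signatures by their compact analogues. \emph{Forum Math.} 17:31--65, 2005.

\bibitem{Ra} M. Ramachandran. Von Neumann index theorems for manifolds with boundary. \emph{J. Differential Geom.} 38:315--349, 1993.

\bibitem{Va} B. Vaillant. Index theory for coverings. Diplomarbeit, Bonn, 1997. English version arXiv:0806.4043.

\bibitem{WXY} J. Wang, Z. Xie and G. Yu. Approximations of delocalized eta invariants by their finite analogues. arXiv:2003.03401.

\bibitem{Wi} E. Witten. Supersymmetry and Morse theory. \emph{J. Differential Geom.} 17:661--692, 1982.

\end{thebibliography}
\end{document}
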